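\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OR}{\overline{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight bounds on ordered Ramsey numbers of sparse hypergraphs versus tripartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cK^{(k)}_k(s)$ be the ordered complete $k$-partite $k$-uniform hypergraph with consecutive classes of size $s$.
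Balko and Vizer proved that the ordered Ramsey number $\OR(\cH,\cK^{(3)}_3(s))$ is at most $t\cdot 2^{O(s^{2-\eps})}$ if $\cH$ has $t$ vertices and maximum degree $d$, where $\eps=\eps(d)$ tends to zero as $d$ grows.
Chen, He, Lin, and Liu extended this to weakly $d$-degenerate hypergraphs.

We show that the maximum of $\OR(\cH,\cK^{(3)}_3(s))$ over weakly $d$-degenerate hypergraphs $\cH$ on $t$ vertices is
\[t\cdot\binom{s+d}{d}^{\Theta(s)},\]
with absolute implied constants, for all $d\geq2$, $t\geq d+2$, and all $s$ above an absolute constant.
For bounded maximum degree this gives $t\cdot2^{\Theta(s\log s)}$ and solves a problem of Balko and Vizer.
For every $k\geq4$, we also prove $\OR(\cH,\cK^{(k)}_k(s))\leq t\cdot2^{s^{k-1-c}}$ for large $s$, where $c>0$ depends only on $k$ and the weak degeneracy of $\cH$ may be as large as $s^c$.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(H,G)$ of two $k$-uniform hypergraphs is the least $N$ for which no red-blue coloring of the $k$-subsets of an $N$-element set avoids both a blue $H$ and a red $G$.
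For $k\geq3$, its order of growth is known in rather few cases, even when one of the two hypergraphs is fixed.

A systematic study of the ordered version was started by Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and by Conlon, Fox, Lee, and Sudakov~\cite{clfs}.
An \emph{ordered hypergraph} comes with a linear order of its vertices, which its copies have to respect.
The \emph{ordered Ramsey number} $\OR(\cH,\mathcal{G})$ is the least $N$ such that each red-blue coloring of the $k$-subsets of $\{1,\dots,N\}$ has a blue ordered copy of $\cH$ or a red ordered copy of $\mathcal{G}$.
Sparsity alone does not keep these numbers small: already for monotone paths they grow like a tower of height $k-1$~\cite{ms}.

Here we study sparse ordered hypergraphs versus complete $k$-partite hypergraphs.
For $k=3$, we determine the extremal ordered Ramsey number up to an absolute constant in the exponent.
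For larger $k$, we obtain a polynomial saving in the exponent that does not deteriorate with the degree.
The remaining gaps are described in Section~\ref{sec-open}.

\subsection{Preliminaries}

Sets $V_1,\dots,V_k$ of vertices are \emph{consecutive} if all of $V_i$ precedes all of $V_{i+1}$ for each $i<k$.
We write $K^{(k)}_k(s)$ for the complete $k$-partite $k$-uniform hypergraph with classes of size $s$, and $\cK^{(k)}_k(s)$ for its ordering with consecutive classes.

A hypergraph is \emph{weakly $d$-degenerate} if its vertices can be listed so that each vertex lies in at most $d$ hyperedges that contain an earlier vertex of the list.
The list need not agree with the order of the hypergraph.
This notion is called degeneracy in~\cite{bv}, and we follow the terminology of~\cite{chll}.
Maximum degree at most $d$ implies weak $d$-degeneracy.

We put $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$.
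Expectations are taken with respect to uniform measures, and sets are identified with their indicator functions.

\subsection{Previous results}

A theorem of Erd\H{o}s~\cite{erdos} and a random coloring show that $\OR(\cK^{(k)}_k(s),\cK^{(k)}_k(s))=2^{\Theta(s^{k-1})}$.
Building on work of Conlon, Fox, and Sudakov~\cite{cfs12}, Balko and Vizer~\cite{bv} showed that the exponent drops for $k=3$ when one of the hypergraphs is sparse.
If $\cH$ has $t$ vertices and maximum degree $d$, then
\begin{equation}\label{eq-bv}
\OR(\cH,\cK^{(3)}_3(s))\leq t\cdot2^{C(d)s^{2-1/(1+cd^2)}}.
\end{equation}
Chen, He, Lin, and Liu~\cite{chll} recently improved the exponent of $s$ to $2-c/d$, assuming only that $\cH$ is weakly $d$-degenerate.
They also showed that the usual notion of degeneracy does not suffice.

From below, Balko and Vizer proved the bound $2^{\Omega(s\log s)}$ for a fixed $\cH$ and asked to close the gap.
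A more precise result is due to Fox and He.
Let $L_{K_m}$ be the $3$-uniform hypergraph on $m+1$ vertices whose hyperedges are all the triples through one fixed vertex.

\begin{theorem}[\cite{fh}]\label{thm-fh}
For all $m\geq3$ and $s\geq1$, we have $R(L_{K_m},K^{(3)}_3(s))=\binom{s+m}{m}^{\Theta(s)}$, with absolute implied constants.
\end{theorem}

The problem is related to Nikiforov's theorem~\cite{nik}, by which graphs with many triangles contain large blow-ups of a triangle.
Fox, Wigderson, and Zhou~\cite{fwz} improved its dependence on the triangle density, and Mubayi~\cite{mubayi} extended it to hypergraphs.
These results, like the lemma from~\cite{cfs12} behind~\eqref{eq-bv}, lose a power of the density.
Such a loss makes the exponent of $s$ depend on $d$.

\section{Our results}

Our main result lowers the exponent of $s$ in~\eqref{eq-bv} to $1+o(1)$ and covers the whole range of the parameters.

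\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that, for all positive integers $d,s,t$, every weakly $d$-degenerate ordered $3$-uniform hypergraph $\cH$ on $t$ vertices satisfies
\[\OR(\cH,\cK^{(3)}_3(s))\leq t\cdot\binom{s+d}{d}^{Cs}.\]
\end{theorem}

It follows quickly from Theorem~\ref{thm-fh} that this is tight in all three parameters.

\begin{theorem}\label{thm-lower}
There are absolute constants $c,s_0>0$ such that, for all $d\geq2$, $s\geq s_0$, and $t\geq d+2$, some weakly $d$-degenerate ordered $3$-uniform hypergraph $\cH$ with $t$ vertices and maximum degree $\binom{d+1}{2}$ satisfies
\[\OR(\cH,\cK^{(3)}_3(s))\geq t\cdot\binom{s+d}{d}^{cs}.\]
\end{theorem}

In particular, the gap left in~\cite{bv} is closed.

\begin{corollary}\label{cor-degree}
Fix $d\geq3$. For $t\geq4$ and large $s$, the maximum of $\OR(\cH,\cK^{(3)}_3(s))$ over ordered $3$-uniform hypergraphs $\cH$ with $t$ vertices and maximum degree at most $d$ is $t\cdot2^{\Theta(s\log s)}$.
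\end{corollary}

We also extend~\eqref{eq-bv} to every uniformity, with a saving that is independent of the degree.

\begin{theorem}\label{thm-general}
For every $k\geq4$, there are $c,s_0>0$ depending only on $k$ such that, for all $s\geq s_0$ and $d\leq s^c$, every weakly $d$-degenerate ordered $k$-uniform hypergraph $\cH$ on $t$ vertices satisfies
\[\OR(\cH,\cK^{(k)}_k(s))\leq t\cdot2^{s^{k-1-c}}.\]
\end{theorem}

Unlike Theorem~\ref{thm-main}, this bound is not shown to be tight. Our constant $c$ is small, and the lower bound in Section~\ref{sec-open} is $2^{\Omega(s^{k-2})}$.

Both upper bounds begin with a greedy embedding in the style of~\cite{cfs12,bv,chll}. If it fails, we get a dense cylinder intersection that is unusually red, and we have to find a red $\cK^{(k)}_k(s)$ in it while losing only the logarithm of its density.
For this we use the approach of Kelley and Meka~\cite{km}: pass to a substructure that is nowhere much denser than its average, and count there.
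Its version for graphs, including spreadness, grid norms, and the decoupling inequality~\eqref{eq-decouple}, was developed in~\cite{klm,afklm,fhhk,kl}.
We replace the spectral positivity step of these papers by the identity~\eqref{eq-identity}, which is modelled on Tsirelson's bound~\cite{tsirelson} and works in every uniformity.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

A \emph{box} is a product $X=X_1\times\dots\times X_k$ of nonempty finite sets, its \emph{sides}.
The measure of a sub-box $B$ is denoted by $\vol(B)$.
A \emph{cylinder intersection} in $X$ is a set $C_1\cap\dots\cap C_k$, where membership in $C_i$ does not depend on the $i$th coordinate.
For $k=3$, this is the set of triangles of a tripartite graph. For $k=1$, it is $X$ or $\emptyset$.

For $R\subseteq X$, choose $q$ elements of each side independently and uniformly at random, and let $\Box_q(R)$ be the probability that all $q^k$ resulting $k$-tuples lie in $R$.
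Applying Jensen's inequality once for each side gives
\begin{equation}\label{eq-jensen}
\Box_q(R)\geq(\E R)^{q^k}.
\end{equation}
The proof has two ingredients. The first one holds in every uniformity.

\begin{lemma}\label{lem-embed}
Let $k\geq3$, $\rho\in(0,1)$, $\gamma>0$, and $\eps=(\rho^{2d}/(2d))^k$, and let $q\geq2s$ be even.
Suppose that $\Box_q(R)\geq e^{-\gamma q^k}$ whenever $F$ is a cylinder intersection in a box with $k$ sides, $\E F\geq\eps$, $R\subseteq F$, and $|R|\geq(1-\rho)|F|$.
Then every weakly $d$-degenerate ordered $k$-uniform hypergraph $\cH$ on $t$ vertices satisfies
\[\OR(\cH,\cK^{(k)}_k(s))\leq t\cdot36kdq\,\rho^{-d}e^{2\gamma q^{k-1}}.\]
\end{lemma}

\begin{proposition}\label{prop-three}
There is an absolute constant $C_0\geq1$ with the following property.
Let $q$ be even, $D\geq1$, $\delta=D/q\leq1/C_0$, and $\beta\in(0,1)$.
Let $F$ be a cylinder intersection in a box with three sides and let $R\subseteq F$ satisfy $\E(R-\beta F)\geq e^{-D}$. Then
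\begin{enumerate}[label=(\alph*)]
\item $\Box_q(R)\geq e^{-C_0Dq^2}$ if $1-\beta\leq\delta^{19}$, and
\item $\Box_q(R)\geq(\beta/C_0)^{q^3}$ in any case.
\end{enumerate}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have $\ln\binom{s+d}{d}\geq\max\{d\ln(1+s/d),\,s\ln(1+d/s)\}$.
Let $A$ be a large absolute constant.
We apply Lemma~\ref{lem-embed} with $k=3$ in three ranges, with $\eps$, $F$, and $R$ as in its statement.

If $s\geq Ad$, take $\rho=(d/s)^{19}/2$, $\beta=1-2\rho$, $q=2s$, and $D=150d\ln(s/d)$.
Then $\E(R-\beta F)\geq\rho\eps\geq e^{-D}$ and $d/s\leq\delta\leq1/C_0$.
By Proposition~\ref{prop-three}(a), we can take $\gamma=C_0D/q$, and we get $\ln(\OR/t)=O(ds\ln(s/d))$.

If $s<Ad$ and $d\leq s^2$, take $1-\rho=s/(2Ad)$ and $\beta=(1-\rho)/2$.
Then $\rho^d\geq e^{-s}$, so $\E(R-\beta F)\geq\beta\eps\geq e^{-D}$ for some $D=O(s)$.
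Choose an even $q=O(s)$ with $q\geq\max\{2s,C_0D\}$.
By Proposition~\ref{prop-three}(b), we can take $\gamma=\ln(C_0/\beta)$, and we get $\ln(\OR/t)=O(s^2\ln(1+d/s))$.

If $d>s^2$, take $\rho=1-1/(2d)$ and $q=2s$.
Then $\rho^d\geq1/2$ and $\E R\geq(2d)^{-O(1)}$.
By~\eqref{eq-jensen}, we can take $\gamma=O(\ln d)$, and again $\ln(\OR/t)=O(s^2\ln(1+d/s))$.
\end{proof}

In the next proof, the use of intervals of unequal lengths is taken from~\cite{chll}.

\begin{proof}[Proof of Lemma~\ref{lem-embed}]
Call a subset $G$ of a box \emph{$(\eta,p)$-dense} if $|G\cap F|\geq p|F|$ for every cylinder intersection $F$ with $\E F\geq\eta$.
Let $M=\lceil5kqe^{2\gamma q^{k-1}}\rceil$ and consider a coloring with no red $\cK^{(k)}_k(s)$.

We claim that the blue hyperedges are $(\eps,\rho)$-dense in every product of $k$ consecutive sets of size at least $M$.
Otherwise the red tuples $R$ of some cylinder intersection satisfy $\Box_q(R)\geq e^{-\gamma q^k}$.
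The probability that, in some side, fewer than $q/2$ of the $q$ samples are distinct is at most $k2^q(q/M)^{q/2}<e^{-\gamma q^k}$.
So there is a red $\cK^{(k)}_k(s)$, a contradiction.

List the vertices of $\cH$ as in the definition of weak degeneracy.
Let $r(v)$ be the number of hyperedges whose first listed vertex is $v$, so that $\sum_vr(v)\leq dt$.
Reserve disjoint intervals $I_v$ of length $\lceil2\rho^{-d}\rceil(r(v)+1)M$, arranged in the order of $\cH$.
Their total length is at most $6d\rho^{-d}Mt$, which is within the claimed bound.
We embed each $v$ into $I_v$, following the list.

For a set $S$ of unembedded vertices with $1\leq|S|\leq k-1$, let $c(S)$ count the hyperedges whose unembedded part is exactly $S$.
Let $G_S\subseteq I_S=\prod_{v\in S}I_v$ consist of the tuples that make all these hyperedges blue.
Weak degeneracy gives $\sum_{S\ni v}c(S)\leq d$ for each $v$.
We maintain that
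\[G_S\text{ is }(\eps_{|S|},\rho^{c(S)})\text{-dense, where }\eps_j=(\rho^{2d}/(2d))^{j-1}.\]
This holds at the start.
Let $v$ be the next vertex and let $S\not\ni v$ be as above.
If $|S|=k-1$ and $S+v$ is a hyperedge, put $c(S+v)=1$ and let $G_{S+v}$ be the set of blue tuples. For other $S$ of size $k-1$, put $c(S+v)=0$ and $G_{S+v}=I_{S+v}$.
Embedding $v$ at $w$ replaces $G_S$ by $G_S\cap G_{S+v}(w)$, where $G_{S+v}(w)$ is the link of $w$, and adds $c(S+v)$ to $c(S)$.

Call $w\in I_v$ \emph{bad for $S$} if some cylinder intersection $F_w\subseteq I_S$ with $\E F_w\geq\eps_{|S|}$ satisfies
\[|G_S\cap F_w\cap G_{S+v}(w)|<\rho^{c(S+v)}|G_S\cap F_w|.\]
This is possible only if $c(S+v)>0$.
Suppose that the set $W$ of such $w$ is nonempty.
Then $\{(w,x):w\in W,\ x\in G_S\cap F_w\}$ is a cylinder intersection of density at least $\eps_{|S|}\rho^d$ in $W\times I_S$, and less than a $\rho^{c(S+v)}$-fraction of it lies in $G_{S+v}$.
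For $|S|<k-1$, the invariant forces $|W|<\rho^d|I_v|/(2d)$, and there are at most $d$ such sets $S$.
For $|S|=k-1$, the claim forces $|W|<M$, and there are $r(v)$ such sets.
Since $|G_{\{v\}}|\geq\rho^d|I_v|$ and $\rho^d|I_v|/2>r(v)M$, some $w\in G_{\{v\}}$ is bad for no $S$.
Embedding $v$ at $w$ preserves the invariant, and in the end we have a blue copy of $\cH$.
\end{proof}

We turn to Proposition~\ref{prop-three}.
For $x\in\mathbb{R}$, put
\[\mathbf{v}(x)=\tfrac12\begin{pmatrix}\sqrt3\\x\end{pmatrix},\qquad\mathbf{U}=\tfrac12\begin{pmatrix}1&\sqrt3\\\sqrt3&-1\end{pmatrix}.\]
The matrix $\mathbf{U}$ is orthogonal and
\begin{equation}\label{eq-identity}
\langle\mathbf{v}(x),\mathbf{U}\mathbf{v}(y)\rangle=\frac{3+3x+3y-xy}{8},\qquad\langle\mathbf{v}(x),\mathbf{v}(y)\rangle=\frac{3+xy}{4}.
\end{equation}
The opposite signs of $xy$ will turn upper bounds on counts into lower bounds.

Fix $q,D,\delta$ as in the proposition.
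A function $f$ on a box with two sides is \emph{spread} if $0\leq f\leq e^{6D}$ and $\E fB\leq\vol(B)^{1-1/(2q)}$ for every sub-box $B$.

\begin{lemma}\label{lem-spread}
Let $a(x,z)$, $b(y,z)$, and $c(x,y)$ be spread, where $(x,y,z)\in X\times Y\times Z$.
\begin{enumerate}[label=(\roman*)]
\item Every $R\subseteq X\times Y\times Z$ satisfies $\E abcR\leq e^{O(\delta)}\Box_q(R)^{1/q^3}$.
\item If $\E a,\E b,\E c\geq1-\xi$, then $\E abc\geq1-O(\xi+\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_x=a(x,\cdot)\in L^2(Z)$, and let $0\leq u\leq e^{6D}$ be a function on $Z$.
Decomposing $u$ into level sets and using concavity, we get $\E aX'u\leq e^{3\delta}(\E X'\cdot\E u)^{1-1/(2q)}$ for all $X'\subseteq X$.
Hence, for $h>0$, the probability that $\langle a_x,u\rangle$ exceeds $h\,e^{3\delta}(\E u)^{1-1/(2q)}$ is at most $h^{-2q}$.
Integrating gives $\E_x\langle a_x,u\rangle^q\leq2e^{3D}(\E u)^{q-1/2}$.
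We use this with $u=a_{x'}$ and then with $u=1$, and obtain $\|\langle a_x,a_{x'}\rangle\|_q\leq e^{O(\delta)}$.
The same holds for $b$.

For any vectors $\alpha_x,\beta_y$ in a Euclidean space, the Cauchy--Schwarz inequality applied to $\E\alpha_x^{\otimes q}$ and $\E\beta_y^{\otimes q}$ gives
\begin{equation}\label{eq-decouple}
\|\langle\alpha_x,\beta_y\rangle\|_q^2\leq\|\langle\alpha_x,\alpha_{x'}\rangle\|_q\,\|\langle\beta_y,\beta_{y'}\rangle\|_q.
\end{equation}
Note also that $\|c\|_{q/(q-1)}\leq e^{6\delta}$.

(i) For $z_1,\dots,z_q\in Z$, put $a^*(x)=\prod_ja(x,z_j)$, $b^*(y)=\prod_jb(y,z_j)$, $R^*(x,y)=\prod_jR(x,y,z_j)$, and $p=\E_xa^*\cdot\E_yb^*$.
H\"older's inequality gives $\E abcR\leq e^{6\delta}(\E a^*b^*R^*)^{1/q}$.
For fixed $z_1,\dots,z_q$, apply~\eqref{eq-jensen} to $R^*$ with the probability measures proportional to $a^*$ and $b^*$.
As $a^*b^*\leq e^{12Dq}$, this yields
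\[\E_{x,y}a^*b^*R^*\leq e^{12D}p^{1-1/q}\Box_q(R^*)^{1/q^2}.\]
The average of $\Box_q(R^*)$ is $\Box_q(R)$, and by~\eqref{eq-decouple} the average of $p$ is $\E\langle a_x,b_y\rangle^q\leq e^{O(D)}$.
So H\"older's and Jensen's inequalities give $\E a^*b^*R^*\leq e^{O(D)}\Box_q(R)^{1/q^2}$, as required.

(ii) Apply~\eqref{eq-decouple} to $\alpha_x=\mathbf{v}(a_x)$ and $\beta_y=\mathbf{U}\mathbf{v}(b_y)$ in $L^2(Z;\mathbb{R}^2)$.
By~\eqref{eq-identity}, its right side is at most $e^{O(\delta)}$. H\"older's inequality thus gives
\[3\E c+3\E ac+3\E bc-\E abc=8\,\E c\langle\alpha_x,\beta_y\rangle\leq8+O(\delta).\]
Let $\bar a(x)=\E_za$ and $\bar c(x)=\E_yc$.
Since $h^{1-1/(2q)}-h\leq1/(2q)$ for $h\in[0,1]$, spreadness gives $\E(\bar a-1)_+\leq\delta$, and likewise for $\bar c$.
Therefore $\E ac\geq\E\min\{\bar a,1\}+\E\min\{\bar c,1\}-1\geq1-2\xi-2\delta$.
The same bound holds for $\E bc$, and (ii) follows.
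\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-three}]
Let $\psi=R-\beta F$ and $\lambda=1/(8q)$.
For a triple $G=(G_1,G_2,G_3)$ of subgraphs of the three bipartite graphs defining $F$, let $\triangle G$ be its set of triangles.
We optimize twice. The first choice will let us compare weighted and unweighted triangle counts, and the second will produce spread functions.

Choose a sub-box $B_1$ and a triple $G$ to maximize
\[\vol(B_1)^\lambda\,(p_1p_2p_3)^{-1/6}\,\E_{B_1}\psi\triangle G,\]
where $p_i>0$ is the density of $G_i$ in $B_1$.
The maximum is at least $e^{-D}$, while $\E_{B_1}\psi\triangle G\leq(p_1p_2p_3)^{1/3}$.
Hence $\vol(B_1)\geq e^{-D/\lambda}$, $p_1p_2p_3\geq e^{-6D}$, and $\E_{B_1}\psi\triangle G\geq e^{-2D}$.

We now work inside $B_1$. Put $g_i=G_i/p_i$, and let $\sigma$ be the multiple of $\psi\triangle G$ with mean $1$.
For every sub-box $B$ and all subgraphs $G_i'\subseteq G_i$, maximality gives
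\begin{equation}\label{eq-first}
\E\sigma B\triangle G'\leq\vol(B)^{1/2-\lambda}\prod_{i=1}^3(\E g_iG'_iB)^{1/6}.
\end{equation}
Deleting a set $T$ of pairs from $G_i$ shows that $1-\E\sigma T\leq(1-\E g_iT)^{1/6}$, so $\E g_iT\leq6\E\sigma T$.
Let $K$ be the maximum of $\E g_iB/\vol(B)^{1-2\lambda}$ over $i$ and $B$.
It is attained by a box $B$ that does not restrict the coordinate on which $g_i$ does not depend.
Taking $T=B$ and using~\eqref{eq-first}, we get $K\leq6K^{1/2}$, so $K\leq36$.
Thus the left side of~\eqref{eq-first} is always at most $6\vol(B)^{1-2\lambda}$.

Next choose $B_2\subseteq B_1$ and $G'_i\subseteq G_i$ to maximize $\E\sigma B_2\triangle G'/\vol(B_2)^{1-4\lambda}$.
The maximum is at least $1$, so $\vol(B_2)^{-2\lambda}\leq6$ and $\E_{B_2}\sigma\triangle G'\geq1$.
From now on we work inside $B_2$, where the functions $g_i/216$ are spread.
Normalize $\sigma\triangle G'$ to have mean $1$, and let $f_i$ be its average over the coordinate on which $G_i$ does not depend.
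Then $f_i$ vanishes outside $G'_i$ and $f_i\leq e^{2D}$.
Moreover $f_i\geq0$, since otherwise we would gain by deleting a pair from $G'_i$.
By the maximality of $B_2$, each $f_i$ is spread.

For $\xi>0$, let $T_i=\{f_i>\xi^{-6}g_i\}$.
Then $\E g_iT_i\leq\xi^6$, so~\eqref{eq-first} gives $\E f_iT_i\leq\sqrt6\cdot216^{1/3}\xi\leq15\xi$.
Put $\kappa=\prod_if_i(1-T_i)$ and $\omega=g_1g_2g_3\triangle G'$.
By Lemma~\ref{lem-spread} and the inequality $\E\psi\triangle G'>0$, we have
\[\E\kappa\geq1-O(\xi+\delta),\qquad\kappa\leq\xi^{-18}\omega,\qquad\E\omega=O(1),\qquad\E\omega R\geq\beta\,\E\omega.\]

For (a), take $\xi=\delta$. Then $\E\kappa(1-R)\leq\delta^{-18}(1-\beta)\E\omega=O(\delta)$, so $\E\kappa R\geq1-O(\delta)$.
Lemma~\ref{lem-spread}(i) gives $\Box_q(R)\geq e^{-O(Dq^2)}$ inside $B_2$.
For (b), take $\xi$ to be a small absolute constant.
Then $\E\omega=\Omega(1)$ and $\E\omega R=\Omega(\beta)$.
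Lemma~\ref{lem-spread}(i) for the functions $g_iG'_i/216$ gives $\Box_q(R)\geq(\Omega(\beta))^{q^3}$ inside $B_2$.

Finally, $B_2$ has measure $e^{-O(Dq)}$ in the original box, so all samples fall in $B_2$ with probability $e^{-O(Dq^2)}$. Both parts follow.
\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}

Let $n=\lfloor t/(d+2)\rfloor$.
Let $\cH$ consist of $n$ consecutive copies of $L_{K_{d+1}}$, each ordered arbitrarily, followed by isolated vertices.
Its maximum degree is $\binom{d+1}{2}$, and listing the apexes first shows that it is weakly $d$-degenerate.

Put $r=R(L_{K_{d+1}},K^{(3)}_3(s))$ and take $n$ consecutive intervals of length $r-1$.
Color the triples inside each interval with no blue $L_{K_{d+1}}$ and no red $K^{(3)}_3(s)$, and color all other triples blue.
As $K^{(3)}_3(s)$ is connected, it has no red copy.
In an ordered copy of $\cH$, each of the $n-1$ boundaries between intervals splits at most one of the $n$ blocks.
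Some block therefore lies in a single interval and is not blue.
Hence
\[\OR(\cH,\cK^{(3)}_3(s))>n(r-1)\geq\frac{tr}{4(d+2)}.\]
Since $4(d+2)\leq\binom{s+d}{d}^2$ for $s\geq2$, Theorem~\ref{thm-fh} completes the proof once $s_0$ is large enough.\qed

\section{Proof of Theorem~\ref{thm-general}}

In this section, $k$ is fixed, all implied constants depend only on $k$, and $L$ is a sufficiently large even integer.
We prove the following substitute for Proposition~\ref{prop-three}.

\begin{proposition}\label{prop-general}
There is $C=C(k)\geq1$ such that the following holds.
If $F$ is a cylinder intersection in a box with $k$ sides and $R\subseteq F$ satisfies $\E(R-(1-1/L)F)\geq e^{-L}$, then $\Box_q(R)\geq e^{-Cq^k/L}$ for all $q\geq L^C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Put $c=1/(3C)$ and $q=2s$, and let $L$ be the largest even integer with $L^C\leq q$.
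For large $s$, we have $d\leq\sqrt L$.
Apply Lemma~\ref{lem-embed} with $\rho=1/(2L)$.
Its sets $R$ and $F$ satisfy $\E(R-(1-1/L)F)\geq\rho\eps\geq e^{-L}$, so we can take $\gamma=C/L$.
This gives $\ln(\OR/t)=O(s^{k-1}/L)=o(s^{k-1-c})$.
\end{proof}

We need some notation. Fix a box $X=X_1\times\dots\times X_k$.
For $T\subseteq[k]$, write $X_T=\prod_{i\in T}X_i$. A function with subscript $T$ depends only on $x_T\in X_T$.
The \emph{marginal} of a function on $X_T$ is its conditional expectation given $x_T$.
A \emph{complex} is a family of nonempty subsets of $[k]$ closed under taking nonempty subsets.
The complexes $\langle S\rangle$, $\partial S$, and $\Gamma_r$ consist of the nonempty subsets of $S$, the nonempty proper subsets of $S$, and the nonempty sets of size at most $r$, respectively.
We write $f_\Gamma=\prod_{T\in\Gamma}f_T$.

Put $a_0=2^{k+2}+k$, and let $b_0$ be an integer that is large in terms of $k$.
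Given $0\leq r\leq k-1$ and $L$, define the scales
\[L_{r+1}=L,\qquad L_j=L_{j+1}^{b_0},\qquad P_j=L_{j+1}^{a_0-r}\qquad(1\leq j\leq r).\]
A \emph{tilt} is a product $\varphi=\prod_U\varphi_U$ of positive functions, over nonempty sets $U\subseteq[k]$, with $|\ln\varphi_U|\leq P_{\min\{|U|,r\}}$.
It is \emph{weak} if this holds with an additional factor $2^{-k-1}$ on the right.
It is a tilt \emph{on $\Gamma$} if only sets $U\in\Gamma$ occur.

An \emph{$(r,L)$-system} is a family $(f_S)_{S\in\Gamma_r}$ of positive functions such that, for each $S$,
\begin{enumerate}[label=(S\arabic*)]
\item $|\ln f_S|\leq L_{|S|}$,
\item $\E f_{\langle S\rangle}\varphi\leq\E f_{\partial S}\varphi$ for every tilt $\varphi$ on $\partial S$, and
\item $\E f_{\langle S\rangle}\geq1-1/L$.
\end{enumerate}
For $r=0$, the system is empty and all statements about it are trivial.
We first show how to count in a system, and then how to find one.

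A \emph{pattern} is a finite family $J$ of nonempty sets of variables, closed under taking nonempty subsets.
Each variable has a type $i\in[k]$ and ranges over $X_i$, and each member of $J$ consists of at most $r$ variables of distinct types.
We write $f_J$ for the product over $J$ of the corresponding functions $f_T$.
The pattern is \emph{sparse} if each member of size $j$ is properly contained in at most $P_j/L_{j+1}$ members.

\begin{lemma}\label{lem-upper}
Let $f$ be an $(r,L)$-system.
\begin{enumerate}[label=(\roman*)]
\item Every sparse pattern $J$ satisfies $\E f_J\leq1$.
\item Let $\Gamma'\subseteq\Gamma\subseteq\Gamma_r$ be complexes, and let $\chi$ be a weak tilt none of whose sets $U$ contains a member of $\Gamma\setminus\Gamma'$. Then $\E f_\Gamma\chi\leq\E f_{\Gamma'}\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), take a maximal member $S$ of $J$ and fix all variables outside $S$.
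Group the factors of members not contained in $S$ by their intersection $T\subsetneq S$ with $S$.
By (S1), each factor in the group of a nonempty $T$ has logarithm at most $L_{|T|+1}$ in absolute value.
These factors thus form a constant multiple of a tilt on $\partial S$.
By (S2), deleting $S$ does not decrease the expectation, and we iterate.
In (ii), we delete the members of $\Gamma\setminus\Gamma'$ in the same way.
The group of $T$ now contributes at most $2^kL_{|T|+1}+P_{|T|}/2\leq P_{|T|}$.
\end{proof}

The next lemma removes factors from a count by H\"older's inequality.
Let $\cU\subseteq\Gamma\subseteq\Gamma_r$, where $\Gamma$ and $\Gamma\setminus\cU$ are complexes.
We allow an additional factor $h$.
Either $h=1$ and $S=\emptyset$, in which case we put $\cU^+=\cU$, or $h$ is a function on $X_S$ with
\begin{equation}\label{eq-h}
|S|=r+1,\qquad\partial S\subseteq\Gamma,\qquad0\leq h\leq e^L,\qquad\E hf_{\partial S}\leq1,
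\end{equation}
in which case we put $\cU^+=\cU\cup\{S\}$.

A \emph{cell} is an element $c$ of $\prod_{U\in\cU^+}[L_{|U|}^2]$. Let $Q$ be the number of cells.
For each cell $c$ and each $i\in[k]$, take a variable $x_{i,c}$ of type $i$, and identify $x_{i,c}$ with $x_{i,c'}$ if $c_U=c'_U$ for all $U\not\ni i$.
Put $x_c=(x_{i,c})_{i\in[k]}$ and $T_c=\{x_{i,c}:i\in T\}$, and let $J$ consist of the sets $T_c$ with $T\in\Gamma\setminus\cU$.
The set $T_c$ determines $c_U$ for every $U\not\supseteq T$.
So, if $T\notin\cU^+$, then
\begin{equation}\label{eq-degrees}
T_c\text{ lies in at most }2^kL_{|T|+1}^{2^{k+1}}\text{ sets of the form }T'_{c'}.
\end{equation}
Twice this number is at most $P_{|T|}/L_{|T|+1}$.

\begin{lemma}\label{lem-holder}
If $f$ is an $(r,L)$-system, then every real function $\phi$ on $X$ satisfies
\[|\E hf_\Gamma\phi|\leq e^{O(1/L)}\Bigl|\E f_J\prod_c\phi(x_c)\Bigr|^{1/Q}.\]
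\end{lemma}

\begin{proof}
We process the members of $\cU^+$ in order of nonincreasing size.
When $U$ is reached, the current expression is the one defined above for the members processed so far. Let it have $Q'$ cells.
Let $y$ be the variables with types in $U$.
Let $u(y)$ be the product of the factors of type $U$, of which there are at most $Q'$, and let $w(y)$ be the product of the factors whose types are proper subsets of $U$.
Let $H(y)$ be the conditional expectation of all remaining factors.

We have $\E wu\leq1$. For $U=S$, this is~\eqref{eq-h}. Otherwise it follows from Lemma~\ref{lem-upper}(i) and~\eqref{eq-degrees}, since no proper subset of $U$ has been processed.
For the even number $n=L_{|U|}^2$, H\"older's inequality gives
\[|\E wuH|\leq(\E wuH^n)^{1/n}\leq e^{Q'/L_{|U|}}(\E wH^n)^{1/n}.\]
Expanding $H^n$ with $n$ independent copies of the variables whose types are outside $U$ gives the next expression.
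After taking $Q'$th roots, each step costs a factor of at most $e^{1/L}$.
\end{proof}

\begin{lemma}\label{lem-count}
Let $f$ be an $(r,L)$-system.
\begin{enumerate}[label=(\roman*)]
\item Every complex $\Gamma\subseteq\Gamma_r$ satisfies $1-O(1/L)\leq\E f_\Gamma\leq1$.
\item If $h$ satisfies~\eqref{eq-h} with $\Gamma=\Gamma_r$, and $\E hf_{\Gamma'}\geq1-\xi$ for $\Gamma'=\partial S$ and for all $\Gamma'=\partial S\cup\langle T\rangle$ with $T\in\Gamma_r$, then $\E hf_{\Gamma_r}\geq1-O(\xi+1/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem-upper}.
We prove both lower bounds together, taking $h=1$, $S=\emptyset$, and $\xi=1/L$ in (i).
Write $Z(\Gamma)=\E hf_\Gamma$ for complexes $\partial S\subseteq\Gamma\subseteq\Gamma_r$, and use induction on $|\Gamma|$.
If at most one maximal member of $\Gamma$ lies outside $\partial S$, then $Z(\Gamma)\geq1-\xi$ by (S3) or by assumption.

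Otherwise take two such members $T,T'$ and elements $i\in T\setminus T'$ and $j\in T'\setminus T$.
Apply Lemma~\ref{lem-holder} to $\Gamma'=\Gamma\setminus\{T,T'\}$, with $\cU$ the members of $\Gamma'$ that contain both $i$ and $j$, and with $\phi=\langle\mathbf{v}(f_T),\mathbf{U}\mathbf{v}(f_{T'})\rangle$.
No member of $J$ involves both types $i$ and $j$.
So $f_J=w_0w_iw_j$, where $w_i$ and $w_j$ collect the factors involving the types $i$ and $j$, respectively.
Averaging over the variables of these two types only, we get
\[w_0\langle\alpha,\mathbf{U}^{\otimes Q}\beta\rangle,\quad\text{where}\quad\alpha=\E\,w_i\bigotimes_c\mathbf{v}(f_{T_c})\quad\text{and}\quad\beta=\E\,w_j\bigotimes_c\mathbf{v}(f_{T'_c}).\]
Its absolute value is at most $w_0(|\alpha|^2+|\beta|^2)/2$. By~\eqref{eq-identity},
\[\E w_0|\alpha|^2=\E\,w_0w_i\tilde w_i\prod_c\Bigl(\frac34+\frac14f_{T_c}\tilde f_{T_c}\Bigr),\]
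where the tilde refers to an independent copy of the variables of type $i$.
No member of $\cU^+$ contains $T$, so the sets $T_c$ are distinct. All their nonempty proper subsets are in $J$.
By~\eqref{eq-degrees}, the last expectation is therefore a convex combination of expectations $\E f_{J'}$ with $J'$ sparse, and it is at most $1$.
The same holds for $\beta$.
Hence $\E hf_{\Gamma'}\phi\leq e^{O(1/L)}$, which by~\eqref{eq-identity} means that
\[Z(\Gamma)\geq3Z(\Gamma')+3Z(\Gamma'\cup\{T\})+3Z(\Gamma'\cup\{T'\})-8-O(1/L).\]
The induction has at most $2^k$ steps, so we are done.
\end{proof}

We record two consequences.
Let $U\subseteq[k]$, let $\Gamma'$ consist of the members of a complex $\Gamma\subseteq\Gamma_r$ that lie in $U$, and let $\ell$ be the marginal of $f_{\Gamma\setminus\Gamma'}$ on $X_U$.
Then, for every function $0\leq\chi\leq e^L$ on $X_U$,
\begin{equation}\label{eq-extension}
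\E f_{\Gamma'}\chi(\ell-1)_+\leq1/L\qquad\text{and}\qquad\E f_{\Gamma'}|\ell-1|=O(1/L).
\end{equation}
The first bound is Lemma~\ref{lem-upper}(ii) for the weak tilt $\chi\mathbf{1}_{\ell>1}+1/L$.
The second follows from the first with $\chi=1$ and from Lemma~\ref{lem-count}(i).

It remains to find a system.
An \emph{$L$-score} is a functional $\Lambda(\nu)=\max_{\tau\in\mathcal{T}}\E\tau\nu$ on functions $\nu\geq0$ such that $\Lambda(1)\geq1$, where $\mathcal{T}$ is a compact family of functions with $|\tau|\leq e^L$ that contains~$0$.

\begin{lemma}\label{lem-regular}
For every $0\leq r\leq k-1$ and every $L$-score $\Lambda$, there is an $(r,L)$-system $f$ such that $\kappa=f_{\Gamma_r}$ satisfies $\Lambda(\kappa)\geq1/2$ and
\[\Lambda(\kappa\varphi)\leq(1+O(1/L))\,\Lambda(\kappa)\,\E\kappa\varphi\qquad\text{for every weak tilt $\varphi$ on $\Gamma_r$.}\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
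Let $r\geq1$, and let $S,S'$ range over the $m=\binom kr$ sets of size $r$. Put
\[\theta=\frac1{2m},\quad\gamma=L^{-2},\quad K=\gamma^{-2m},\quad A=L^{a_0+6m^2},\quad\eps=\frac1{L_r},\quad\eta=\eps^{1/4}.\]
We choose $b_0$ so large that $L_r\geq AL^2$ and $\eta^{\theta^2}\leq\gamma$.
A \emph{weight} is a family $g=(g_S)$ of functions with values in $[0,1]$. We also write $g$ for their product.

\medskip\noindent\emph{Step 1: the lower levels.}
Define
\[\Psi(g,\nu)=\frac{\Lambda(g\nu)^{A+1}}{(\E g\nu)^A},\qquad\Lambda'(\nu)=\max_g\frac{\Psi(g,\nu)^2}{\prod_S(\E g_S\nu)^{1/m}},\]
where both fractions are $0$ if $\Lambda(g\nu)=0$.
We check that $\Lambda'$ is an $L_r$-score. Taking $g=1$ shows $\Lambda'(1)\geq1$.
For $x,y,p_S>0$, the AM--GM inequality gives
\[\Phi:=\frac{x^{2A+2}}{y^{2A}\prod_Sp_S^{1/m}}=\max\Bigl\{(2A+2)cx-2Ac_0y-\frac1m\sum_Sc_Sp_S\Bigr\},\]
where the maximum is over positive numbers with $c^{2A+2}=c_0^{2A}\prod_Sc_S^{1/m}$.
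It is attained at $c=\Phi/x$, $c_0=\Phi/y$, and $c_S=\Phi/p_S$.
For $x=\E\tau g\nu$, $y=\E g\nu$, and $p_S=\E g_S\nu$, we have $x\leq e^Ly$ and $y\leq p_S$, so these values are at most $e^{(2A+2)L}$.
Thus $\Lambda'$ is a maximum of linear functionals given by functions bounded by $e^{L_r}$.

The induction hypothesis for $\Lambda'$ gives an $(r-1,L_r)$-system $(f_T)$. Put $\nu=f_{\Gamma_{r-1}}$.
Below, tilts refer to the parameters $(r,L)$.
A tilt on $\Gamma_{r-1}$ is a weak tilt for the parameters $(r-1,L_r)$, even after multiplication by a function on some $X_S$ whose logarithm is at most $2L_r$ in absolute value.

Fix $g$ and $\tau$ attaining $\Lambda'(\nu)\geq1/2$, and put $p_S=\E g_S\nu$ and $n_S=g_S/p_S$.
The estimate above gives $1/p_S\leq2e^{(2A+2)L}$.
For every weight $g'$ and every tilt $\varphi$ on $\Gamma_{r-1}$, the induction hypothesis says that
\begin{equation}\label{eq-opt}
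\Psi(g',\nu\varphi)\leq(1+O(\eps))\,\Psi(g,\nu)\,(\E\nu\varphi)^{1/2}\prod_S\Bigl(\frac{\E g'_S\nu\varphi}{p_S}\Bigr)^\theta.
\end{equation}
Let
\[\sigma=(A+1)\frac{\tau g}{\E\tau g\nu}-A\frac{g}{\E g\nu},\qquad\text{so that}\qquad\E\sigma\nu=1.\]
Since $(A+1)x-Ay\leq x_+^{A+1}/y^A$ for $y>0$, every weight $u$ satisfies
\begin{equation}\label{eq-sigma}
\E\sigma u\nu\varphi\leq(1+O(\eps))(\E\nu\varphi)^{1/2}\prod_S(\E n_Su_S\nu\varphi)^\theta.
\end{equation}
We can write $1-u$ as a telescoping sum of $m$ weights, each having a factor $1-u_S$. Hence
\begin{equation}\label{eq-cut}
\text{if }\E n_S(1-u_S)\nu\leq\xi\text{ for all }S,\text{ then }\E\sigma u\nu\geq1-O(\xi^\theta).
\end{equation}

\medskip\noindent\emph{Step 2: removing atypical tuples.}
Let $T\in\Gamma_{r-1}$ and $w\colon X_T\to[0,1]$.
Add the inequalities~\eqref{eq-sigma} for $u=1$ and the two tilts $\varphi_+=w+\eps$ and $\varphi_-=1-w+\eps$.
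By H\"older's inequality,
\[1-O(\eps)\leq\prod_S\Bigl(\sum_\pm\sqrt{\E\nu\varphi_\pm\cdot\E n_S\nu\varphi_\pm}\Bigr)^{1/m}.\]
Each of the sums is at most $1+2\eps$, so each is at least $1-O(\eps)$.
It follows that $|\E n_S\nu w-\E\nu w|=O(\sqrt\eps)$.
Together with~\eqref{eq-extension}, this shows that
\begin{equation}\label{eq-marginal}
\text{the marginal of $n_S\nu$ on $X_T$ is within $O(\sqrt\eps)$ of $f_{\langle T\rangle}$ in $L^1$.}
\end{equation}

Write the marginal of $\nu$ on $X_S$ as $f_{\partial S}\ell_S$, and put $h=n_S\min\{\ell_S,1\}$.
By~\eqref{eq-extension}, we have $\E f_{\partial S}n_S(\ell_S-1)_+\leq\eps$.
So $hf_{\partial S}$ has mean between $1-\eps$ and $1$ and is within $\eps$ of the marginal of $n_S\nu$ in $L^1$.
For $T\in\Gamma_{r-1}$, let $\ell$ be the marginal of $f_{\langle T\rangle\setminus\langle T\cap S\rangle}$ on $X_{T\cap S}$.
By~\eqref{eq-marginal} and~\eqref{eq-extension},
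\[\E hf_{\partial S\cup\langle T\rangle}\geq\E hf_{\partial S}\min\{\ell,1\}\geq\E f_{\langle T\cap S\rangle}\min\{\ell,1\}-O(\sqrt\eps)\geq1-O(\sqrt\eps).\]
Lemma~\ref{lem-count}(ii) now gives $\E hf_{\partial S}\ell_S\geq1-O(\sqrt\eps)$, and hence $\E hf_{\partial S}(1-\ell_S)_+=O(\sqrt\eps)$.
Thus the set $D_S=\{|\ell_S-1|\leq\gamma\}$ misses only $O(\sqrt\eps/\gamma)=O(\eta)$ of the measure $n_S\nu$.

For $T\subsetneq S$, call $x_T$ \emph{heavy for $S$} if the marginal of $n_SD_Sf_{\partial S\setminus\langle T\rangle}$ at $x_T$ exceeds $1+3\gamma$.
At such a point, the marginal of $n_S\nu$ exceeds $(1+\gamma)f_{\langle T\rangle}$.
This is impossible for $T=\emptyset$, and in general it happens on a set of $n_S\nu$-measure $O(\eta)$ by~\eqref{eq-marginal}.
Let $u_S$ be the set of tuples in $D_S$ with no subtuple that is heavy for $S$.
By~\eqref{eq-cut}, we have $\E\sigma u\nu\geq1-O(\eta^\theta)$.

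Let $\varphi$ be a tilt on $\partial S$ and let $S'\neq S$.
Lemma~\ref{lem-upper}(ii) gives $\E\nu\varphi\leq\E f_{\partial S}\varphi$ and
\[\E n_{S'}u_{S'}\nu\varphi\leq\E(n_{S'}u_{S'}+\gamma)f_{\partial S\cup\partial S'}\varphi\leq(1+4\gamma)\E f_{\partial S}\varphi.\]
In the last step we averaged over the coordinates in $S'\setminus S$ and used that $x_{S\cap S'}$ is not heavy for $S'$ on $u_{S'}$.

\medskip\noindent\emph{Step 3: the top level.}
Write the marginals of $\sigma u\nu$ and $n_Su_S\nu$ on $X_S$ as $f_{\partial S}z_S$ and $f_{\partial S}\tilde n_S$.
Then $\tilde n_S=n_Su_S\ell_S$ is within a factor $1\pm\gamma$ of $n_Su_S$, and $z_S$ vanishes where $\tilde n_S$ does.
For $w\colon X_S\to[0,1]$ and a tilt $\varphi$ on $\partial S$, the last paragraph and~\eqref{eq-sigma} give
\begin{equation}\label{eq-face}
\E f_{\partial S}z_Sw\varphi\leq(1+O(\gamma))(\E f_{\partial S}\tilde n_Sw\varphi)^\theta(\E f_{\partial S}\varphi)^{1-\theta}.
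\end{equation}
Taking $\varphi=1$ and $w=\{z_S>K\tilde n_S\}$ shows that $\E f_{\partial S}z_Sw=O(K^{-\theta})=O(\gamma)$.
Therefore the function
\[\hat f_S=\frac{(z_S-\theta\tilde n_S)_+}{1-\theta}\,\mathbf{1}_{z_S\leq K\tilde n_S}\]
satisfies $\E f_{\partial S}\hat f_S\geq1-O(\gamma)$.
Taking $w=\{\hat f_S>0\}$ in~\eqref{eq-face} and using the AM--GM inequality gives $\E f_{\partial S}\hat f_S\varphi\leq(1+O(\gamma))\E f_{\partial S}\varphi$.

Now let $w=\{z_S<\theta\tilde n_S/2\}$.
By~\eqref{eq-sigma} with $u_S$ replaced by $u_S(1-w)$,
\[\E f_{\partial S}z_S(1-w)\leq1+O(\eps)-\theta\,\E f_{\partial S}\tilde n_Sw.\]
As $\E f_{\partial S}z_S\geq1-O(\eta^\theta)$, we get $\E f_{\partial S}\tilde n_Sw=O(\eta^\theta)$.
So the sets $\bar u_S=u_S(1-w)$ satisfy $\E\sigma\bar u\nu\geq1/2$ by~\eqref{eq-cut}.
On $\bar u_S$ we have $\tilde n_S\leq2z_S/\theta$, and~\eqref{eq-face} yields $\E f_{\partial S}n_S\bar u_S\varphi=O(\E f_{\partial S}\varphi)$.

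For a suitable constant $C_1=C_1(k)$, define
\[f^0_S=\hat f_S+\gamma n_S\bar u_S,\qquad f_S=\frac{f^0_S+e^{-2L}}{1+C_1\gamma}.\]
The estimates above give (S2) and (S3) for $f_S$. Moreover
\begin{equation}\label{eq-flat}
\gamma n_S\bar u_S\leq f^0_S\leq4Kn_S\bar u_S,
\end{equation}
which gives (S1). Together with the lower levels, we have an $(r,L)$-system. Put $\kappa=f_{\Gamma_r}$.

\medskip\noindent\emph{Step 4: the score.}
Let $y=\E g\bar u\nu$ and $\mu=\E\tau g\bar u\nu/y$.
From $\E\sigma\bar u\nu\geq1/2$ and the inequality used for~\eqref{eq-sigma}, we get $\mu>0$ and $\mu^{A+1}y\geq\Psi(g,\nu)/2$.
Since $\Psi(g,\nu)^2=\Lambda'(\nu)\prod_Sp_S^{1/m}\geq y/2$ and $y\leq1$, it follows that $\mu\geq1-O(1/A)$.
By~\eqref{eq-opt}, whenever $\E g'_S\nu\varphi\leq2p_S\E\nu\varphi$ for all $S$, we have
\begin{equation}\label{eq-final}
\Lambda(g'\nu\varphi)\leq\mu\,(\E g'\nu\varphi)^{A/(A+1)}(4y\,\E\nu\varphi)^{1/(A+1)}.
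\end{equation}

We first bound $\Lambda(\kappa)$ from below.
Let $g^0_S=p_Sf^0_S/(4K)$. By~\eqref{eq-flat}, we have $g^0_S\leq g_S\bar u_S$ and $\E g^0\nu\geq(\gamma/(4K))^my$.
The difference $g\bar u-g^0$ is a telescoping sum of $m$ weights $g'$ with $g'_S\leq g_S$.
By~\eqref{eq-final} and the AM--GM inequality, each of them satisfies $\E\tau g'\nu\leq\mu(\E g'\nu+4y/A)$. The choice of $A$ now gives
\[\E\tau g^0\nu\geq\mu(\E g^0\nu-4my/A)\geq\mu(1-1/L)\E g^0\nu.\]
By Lemma~\ref{lem-upper}, the function $\kappa$ is within $me^{-2L}$ in $L^1$ of a positive multiple of $g^0\nu$.
As $|\tau|\leq e^L$ and $\E\kappa\geq1-O(1/L)$ by Lemma~\ref{lem-count}, we obtain $\Lambda(\kappa)\geq(1-O(1/L))\mu\geq1/2$.

Finally, write a weak tilt on $\Gamma_r$ as $\varphi=\varphi'\prod_S\varphi_S$, with $\varphi'$ on $\Gamma_{r-1}$, and put $g'_S=e^{-P_r}p_Sf_S\varphi_S$.
Then $e^{-2P_r}p_S\leq g'_S\leq1$, and $\E g'_S\nu\varphi'\leq p_S\E\nu\varphi'$ by Lemma~\ref{lem-upper}(ii).
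By~\eqref{eq-flat} and $\E\kappa\leq1$, we have $y\leq2\gamma^{-m}\prod_Sp_S$.
Hence $y\,\E\nu\varphi'\leq e^{O(P_r)}\E g'\nu\varphi'$.
Since $g'\nu\varphi'$ is a positive multiple of $\kappa\varphi$, inequality~\eqref{eq-final} gives $\Lambda(\kappa\varphi)\leq\mu e^{O(P_r/A)}\E\kappa\varphi$.
As $P_r/A\leq1/L$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-general}]
Let $\psi=R-(1-1/L)F$, and apply Lemma~\ref{lem-regular} with $r=k-1$ to the score $\Lambda(\nu)=e^L(\E\psi\nu)_+$.
Write $F=\bigcap_iC_i$, and let $\varphi=\prod_i\max\{C_i,1/L\}$.
This is a weak tilt on $\Gamma_{k-1}$ that equals $1$ on $F$ and is at most $1/L$ elsewhere.
Thus $\Lambda(\kappa\varphi)=\Lambda(\kappa)>0$, so $\E\kappa\varphi\geq1-O(1/L)$ and $\E\kappa F\geq1-O(1/L)$.
Since $\E\psi\kappa>0$, we also have $\E\kappa R\geq1-O(1/L)$.

Lemma~\ref{lem-holder} with $\cU=\Gamma=\Gamma_{k-1}$, $h=1$, and $\phi=R$ now gives $\E\prod_cR(x_c)\geq e^{-O(Q/L)}$, where $Q=L^{O(1)}$.
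The $Q$ tuples $x_c$ are distinct and use at most $Q$ variables of each type.
For $q\geq Q$, they can thus be viewed as $Q$ of the $q^k$ tuples in the definition of $\Box_q(R)$.
Applying H\"older's inequality once for each side (see~\cite[Section~3]{mubayi}) gives $\E\prod_cR(x_c)\leq\Box_q(R)^{Q/q^k}$.
Hence $\Box_q(R)\geq e^{-O(q^k/L)}$.
\end{proof}

\section{Open problems}\label{sec-open}

For $k\geq4$, we have not determined the right exponent. Here is a simple lower bound.
Take a uniformly random $(k-1)$-uniform hypergraph $G$ on $[N]$, and color $x_1<\dots<x_k$ blue if $\{x_1,\dots,x_{k-1}\}\in G$ and $\{x_2,\dots,x_k\}\notin G$.
There is no blue monotone path on $k+1$ vertices.
A given copy of $\cK^{(k)}_k(s)$ is red with probability at most $2^{(1-s)s^{k-2}}$, so the union bound allows $N=2^{\Omega(s^{k-2})}$.

\begin{problem}
Fix $k\geq4$ and $d$. Does every weakly $d$-degenerate ordered $k$-uniform hypergraph $\cH$ on $t$ vertices satisfy $\OR(\cH,\cK^{(k)}_k(s))\leq t\cdot2^{O(s^{k-2}\log s)}$?
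\end{problem}

For $k=3$, the dependence on the weak degeneracy is settled.
In terms of the maximum degree $d$, however, Theorems~\ref{thm-main} and~\ref{thm-lower} only place the constant in Corollary~\ref{cor-degree} between $\Omega(\sqrt d)$ and $O(d)$.

\begin{problem}
Let $\cH$ be an ordered $3$-uniform hypergraph with $t$ vertices and maximum degree $d$. Is $\OR(\cH,\cK^{(3)}_3(s))\leq t\cdot s^{O(\sqrt d\,s)}$ for all $s$ that are large in terms of $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{afklm}
A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, and R.~Meka.
New graph decompositions and combinatorial Boolean matrix multiplication algorithms.
In {\em Proceedings of STOC}, 2024.

\bibitem{bckk}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l.
Ramsey numbers of ordered graphs.
{\em Electron. J. Combin.}, 27:P1.16, 2020.

\bibitem{bv}
M.~Balko and M.~Vizer.
On ordered Ramsey numbers of tripartite 3-uniform hypergraphs.
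{\em SIAM J. Discrete Math.}, 36(1):214--228, 2022. arXiv:2211.05389.

\bibitem{chll}
W.~Chen, Z.~He, Q.~Lin, and M.~Liu.
Ordered Ramsey numbers of 3-uniform hypergraphs with bounded weak degeneracy.
arXiv:2609.16767, 2026.

\bibitem{tsirelson}
B.~S. Cirel'son.
Quantum generalizations of Bell's inequality.
{\em Lett. Math. Phys.}, 4:93--100, 1980.

\bibitem{clfs}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov.
Ordered Ramsey numbers.
{\em J. Combin. Theory Ser. B}, 122:353--383, 2017.

\bibitem{cfs12}
D.~Conlon, J.~Fox, and B.~Sudakov.
Erd\H{o}s--Hajnal-type theorems in hypergraphs.
{\em J. Combin. Theory Ser. B}, 102(5):1142--1154, 2012.

\bibitem{erdos}
P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.}, 2:183--190, 1964.

\bibitem{fhhk}
Y.~Filmus, H.~Hatami, K.~Hosseini, and E.~Kelman.
Sparse graph counting and Kelley--Meka bounds for binary systems.
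arXiv:2311.12248, 2023.

\bibitem{fh}
J.~Fox and X.~He.
Independent sets in hypergraphs with a forbidden link.
{\em Proc. Lond. Math. Soc. (3)}, 123(4):384--409, 2021.

\bibitem{fwz}
J.~Fox, Y.~Wigderson, and Y.~Zhou.
Finding blowups one vertex at a time.
arXiv:2605.23301, 2026.

\bibitem{klm}
Z.~Kelley, S.~Lovett, and R.~Meka.
Explicit separations between randomized and deterministic number-on-forehead communication.
In {\em Proceedings of STOC}, 2024.

\bibitem{kl}
Z.~Kelley and X.~Lyu.
More efficient sifting for grid norms, and applications to multiparty communication complexity.
arXiv:2505.01587, 2025.

\bibitem{km}
Z.~Kelley and R.~Meka.
Strong bounds for 3-progressions.
In {\em Proceedings of FOCS}, 2023. arXiv:2302.05537.

\bibitem{ms}
G.~Moshkovitz and A.~Shapira.
Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem.
{\em Adv. Math.}, 262:1107--1129, 2014.

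\bibitem{mubayi}
D.~Mubayi.
Large blow-ups of uniform hypergraphs.
arXiv:2611.33108, 2026.

\bibitem{nik}
V.~Nikiforov.
Graphs with many $r$-cliques have large complete $r$-partite subgraphs.
{\em Bull. Lond. Math. Soc.}, 40(1):23--25, 2008.

\end{thebibliography}

\end{document}
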